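\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\DeclareMathOperator{\cro}{cr}

\title{A short proof of the crossing lemma\\ for multigraphs with no empty lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a multigraph with $n$ vertices and $e>4n$ edges be drawn in the plane so that any two parallel edges form a simple closed curve with a vertex on each side. Kaufmann, Pach, T\'oth and Ueckerdt proved that the drawing has $\Omega(e^{5/2}/n^{3/2})$ crossings, and $\Omega(e^3/n^2)$ crossings if adjacent edges do not cross. Their proof applies a topological bisection theorem recursively. We give a short proof that uses neither separators nor recursion. We greedily splice pairs of crossing edges into a multigraph of low multiplicity. A greedy colouring shows that this uses at least half of the edges, and the ordinary crossing lemma for bounded multiplicity finishes the proof.
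\end{abstract}

\section{Introduction}

A \emph{topological multigraph} is a loopless multigraph drawn in the plane with the usual conventions. Edges are simple arcs with no vertex in their interiors. Two edges share finitely many interior points and cross properly at each of them. No three edges cross at one point. We write $\cro(G)$ for the number of crossing points of the given drawing $G$, and $e(G)$ for its number of edges. The \emph{multiplicity} of $G$ is the largest number of edges joining one pair of vertices.

The drawing is \emph{separated} if any two parallel edges form a simple closed curve with at least one vertex inside and at least one outside. In particular, parallel edges do not cross.\footnote{Allowing edges to cross themselves changes nothing in Theorem~\ref{main}. An edge with a parallel partner is already simple, and cutting the loops out of the other edges preserves the hypotheses and adds no crossing.} The drawing is \emph{locally starlike} if no two edges with a common end cross.

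\begin{theorem}[Kaufmann, Pach, T\'oth and Ueckerdt \cite{KPTU}]\label{main}
There is an absolute constant $\alpha>0$ such that every topological multigraph $G$ with $n$ vertices and $e>4n$ edges satisfies
\begin{enumerate}
\item[\rm(i)] $\cro(G)\ge \alpha\, e^3/n^2$, if $G$ is separated and locally starlike;
\item[\rm(ii)] $\cro(G)\ge \alpha\, e^{5/2}/n^{3/2}$, if $G$ is separated.
\end{enumerate}
Both bounds are best possible up to the value of $\alpha$.
\end{theorem}

\paragraph{Previous work.}
For simple graphs, the bound $\Omega(e^3/n^2)$ is the crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} and Leighton \cite{L}. Sz\'ekely \cite{Sz} extended it to multiplicity $m$, at the cost of a factor $m$. Pach and T\'oth \cite{PT} proved (i) under the additional assumption that any two edges cross at most once. Theorem~\ref{main} was obtained in \cite{KPTU} by extending their method.

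The familiar sampling proof of the crossing lemma does not apply, because deleting vertices may empty the lens between two parallel edges. T\'oth's 2025 survey \cite{T} reports that, ``despite many attempts'', no way of repairing it is known. The known proof of Theorem~\ref{main} has four ingredients instead:
\begin{itemize}
\item the bisection theorem of \cite{PT}, which cuts a drawing into two parts that are both still separated, and is derived from the planar separator theorem of \cite{AST} by replacing vertices with grids and deforming the separating curve;
\item a redrawing argument that extends this theorem to all separated drawings;
\item upper bounds on the number of edges of such drawings;
\item a recursive decomposition, following Pach, Spencer and T\'oth \cite{PST}.
\end{itemize}
Later crossing lemmas for multigraphs also rest on separators. Those of Fox, Pach and Suk \cite{FPS} and of Hubard and Parlier \cite{HP} assume a bound on the number of times two edges cross. That of Suk and Zhou \cite{SZ} assumes that small vertex sets span few edges. Theorem~\ref{main} makes neither assumption.

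\paragraph{What is new.}
We prove Theorem~\ref{main} in full, replacing all four ingredients by one greedy argument, Lemma~\ref{splice}. This lemma reduces both (i) and (ii) to Sz\'ekely's inequality. Sampling is thus applied only to an auxiliary multigraph, in which empty lenses do no harm. To our knowledge this is the first proof of either bound that avoids separators. It gives $\alpha=2^{-27}$ without any optimization, whereas the constant defined in \cite{KPTU} is below $10^{-26}$.

The new argument is Section~\ref{sec:proof}. Section~\ref{sec:facts} recalls two standard facts with their proofs, so that nothing beyond Euler's formula is assumed. Section~\ref{sec:sharp} recalls the examples showing sharpness. In \cite{KPTU}, Theorem~\ref{main} is deduced from an axiomatic statement that has a bisection inequality among its hypotheses. We do not need that statement, but the appendix gives a short proof of it as well.

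\section{Two standard facts}\label{sec:facts}

\begin{fact}[Euler's bound; see \cite{PT}]\label{euler}
In a separated topological multigraph $G$ with $n$ vertices, every set of pairwise non-crossing edges has at most $3n$ members. Consequently $\cro(G)\ge e(G)-3n$.
\end{fact}

\begin{proof}
If $n\le2$, there is at most one edge. Otherwise keep the given edges and all $n$ vertices, and add non-crossing edges between different components until the drawing is connected. This creates no new parallel pair. A face of length two would be a vertex-free side of the curve formed by two parallel edges. So every face has length at least three, and Euler's formula allows at most $3n-6$ edges. For the second statement, delete one edge at each crossing of $G$.
\end{proof}

\begin{fact}[Sz\'ekely \cite{Sz}]\label{szekely}
A topological multigraph with at most $N$ vertices, multiplicity at most $m$ and $h\ge4mN$ edges has at least $h^3/(64mN^2)$ crossings.
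\end{fact}

\begin{proof}
This is the usual sampling argument; see \cite{T}. Redraw the multigraph with the least possible number $c$ of crossings. Then edges with a common end do not cross, since otherwise we could save a crossing by exchanging their parts between that end and the crossing. Keep each vertex independently with probability $p=4mN/h$. Independently for each pair of kept vertices, keep at most one of the edges joining them, each with probability $1/m$. The result is a simple graph, so it is trivially separated. Taking expectations in Fact~\ref{euler} gives
\[
p^4c/m^2\ \ge\ p^2h/m-3pN\ =\ pN .
\]
Hence $c\ge m^2N/p^3=h^3/(64mN^2)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:proof}

We draw an auxiliary multigraph along the edges of the given one, in the spirit of Leighton's embedding method \cite{L}. The lemma holds for every drawing, separated or not.

\begin{lemma}[Splicing]\label{splice}
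Let $t,m$ be positive integers, and let $G$ be a topological multigraph in which all degrees are less than $tm$. Then there are a topological multigraph $H$ on $V(G)$ with multiplicity at most $m$ and $\cro(H)\le\cro(G)$, a set $U$ of $2e(H)$ edges of $G$, and a colouring of $V(G)$ with $t$ colours, such that:
\begin{enumerate}
\item[$(*)$] if two edges $f,g\in E(G)\setminus U$ cross, and an end $u$ of $f$ has the same colour as an end $w$ of $g$, then $u=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H$ edgeless and $U$ empty, and repeat the following step as long as possible.
\begin{quote}
Choose crossing edges $f,g\in E(G)\setminus U$, an end $u$ of $f$ and an end $w\ne u$ of $g$, such that $u$ and $w$ are joined by fewer than $m$ edges of $H$. Add to $H$ the edge that follows $f$ from $u$ to its first crossing with $g$, and then follows $g$ to $w$. Put $f$ and $g$ into $U$.
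\end{quote}
The edges of $H$ are simple arcs, $H$ has multiplicity at most $m$, and $|U|=2e(H)$. Different edges of $H$ use disjoint pairs of edges of $G$, so any common interior point of two of them is a crossing of $G$. Neither of them turns there, because no three edges of $G$ cross at one point. Thus $H$ is a topological multigraph with $\cro(H)\le\cro(G)$.

Call a pair of vertices \emph{full} if it is joined by $m$ edges of $H$. Every edge of $H$ at a vertex $u$ leaves $u$ along its own edge of $G$, so $\deg_H(u)\le\deg_G(u)<tm$. Hence each vertex lies in at most $t-1$ full pairs. We can therefore colour the vertices greedily with $t$ colours so that no full pair is monochromatic. If $(*)$ failed, the pair $u,w$ would not be full, and another step would be possible.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{main}]
Let $s=1$ in case (i) and $s=2$ in case (ii), and put
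\[
d=e/n,\qquad t=\bigl\lfloor (d/6)^{1/s}\bigr\rfloor .
\]
We must show that $\cro(G)\ge2^{-27}e\,d^{1+1/s}$. If $t<128$, then $d^{1+1/s}<2^{25}$, and it suffices that $\cro(G)\ge e-3n>e/4$ by Fact~\ref{euler}. So let $t\ge128$. Then $d^{1/s}/8\le t\le d$.

\medskip\noindent
\emph{Step 1: bound the degrees and splice.}
We begin with the standard vertex splitting \cite{PST,PT}. Let $\Delta=\lceil2d\rceil<3d$. Replace each vertex $v$ of degree greater than $\Delta$ by $\lceil\deg(v)/\Delta\rceil$ nearby vertices, each taking at most $\Delta$ edges that are consecutive around $v$. The resulting drawing $G'$ has the same edges and crossings as $G$, and at most $n+2e/\Delta\le2n$ vertices. Put
\[
m=\lceil 3d/t\rceil\le 4d/t .
\]
Since $\Delta<tm$, Lemma~\ref{splice} applies to $G'$ and gives $H$, $U$ and a colouring.

\medskip\noindent
\emph{Step 2: at least half of the edges are spliced.}
Orient the edges of $G'$ arbitrarily. In case (i), let the \emph{type} of an edge be the colour of its tail. In case (ii), let it be the ordered pair of the colours of its tail and head. There are $t^s$ types.

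Suppose that two edges outside $U$ have the same type and cross. By $(*)$, they have the same tail in case (i), and the same tail and the same head in case (ii). So in $G$ they have a common end in case (i), and are parallel in case (ii). By hypothesis, such edges do not cross.

Thus the edges outside $U$ of any one type are pairwise non-crossing. By Fact~\ref{euler}, applied in the original drawing $G$, there are at most $3n$ of them. Therefore
\[
e-2e(H)\le 3n\,t^s\le e/2,\qquad\text{and so}\qquad e(H)\ge e/4 .
\]

\medskip\noindent
\emph{Step 3: count the crossings of $H$.}
As $4m\cdot2n\le32e/t\le e/4\le e(H)$, Fact~\ref{szekely} applies to $H$ with $N=2n$. It gives
\[
\cro(G)\ \ge\ \cro(H)\ \ge\ \frac{(e/4)^3}{64\,(4d/t)\,(2n)^2}\ =\ 2^{-16}\,e\,d\,t\ \ge\ 2^{-19}\,e\,d^{1+1/s}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

The following examples are known \cite{PT,T}. Keep the notation $s$ and $d=e/n$. For each $q\ge2$ we first describe a drawing $B_q$ of the required kind with at most $3q$ vertices and exactly $q^{s+1}$ edges, any two of which cross at most twice. Place $q$ vertices on each of the lines $y=-1$ and $y=1$. All points are chosen generically.

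For (i), join every lower vertex to every upper vertex by a segment. This drawing has no parallel edges and is locally starlike.

For (ii), also place $q-1$ vertices on the line $y=0$, dividing it into $q$ open intervals. For every lower vertex, upper vertex and interval, join the two vertices by a path of two segments that bends in that interval. Two edges cross at most once in each of the two strips. Two parallel edges form a simple quadrilateral. It encloses the middle vertices between the two bends, of which there is at least one, and it leaves the other lower vertices outside. So the drawing is separated.

Now let $4n<e\le(n/6)^{s+1}$, and put $q=\lceil(6d)^{1/s}\rceil$, so that $2\le q\le 2(6d)^{1/s}\le n/3$. Take $\lfloor n/(3q)\rfloor\ge n/(6q)$ copies of $B_q$, far apart. Together they have at most $n$ vertices and at least $nq^s/6\ge e$ edges. Add isolated vertices and delete edges to obtain exactly $n$ vertices and $e$ edges; this preserves the hypotheses. Each edge has at most $2q^{s+1}$ crossings, so the total number of crossings is at most
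\[
e\,q^{s+1}=O\bigl(e\,d^{1+1/s}\bigr).
\]
This matches the lower bounds and completes the proof of Theorem~\ref{main}. \qed

\appendix
\section{The axiomatic version}

For completeness we also prove the ``generalized crossing lemma'' of \cite{KPTU}. It is not used above. Since bisection is one of its hypotheses, we keep the recursive strategy of \cite{PST,KPTU} and only shorten the accounting.

\begin{theorem}[\cite{KPTU}]
Let $k_1,k_2,k_3>0$ and $b>1$, and put $x=1/(b-1)$. Let $\mathcal D$ be a class of topological multigraphs that is closed under deleting edges, and under splitting a vertex locally in two without creating crossings. Suppose that every $P\in\mathcal D$, with $n(P)$ vertices and maximum degree $\Delta(P)$, satisfies the following.
\begin{enumerate}
\item[\rm(P1)] If $\cro(P)=0$, then $e(P)\le k_1n(P)$.
\item[\rm(P2)] If $n(P)\ge2$, then by deleting at most $k_2\sqrt{\cro(P)+\Delta(P)e(P)+n(P)}$ edges one can split $P$ into two members of $\mathcal D$, with no edge between them and with at least $n(P)/5$ vertices each.
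\item[\rm(P3)] $e(P)\le k_3\,n(P)^b$.
\end{enumerate}
Then every $G\in\mathcal D$ with $n$ vertices and $e>(k_1+1)n$ edges has $\cro(G)\ge\alpha\,e^{x+2}/n^{x+1}$, where $\alpha>0$ depends only on $b$, $k_2$ and $k_3$.
\end{theorem}

\begin{proof}
Put $d=e/n>1$ and $r=(d/(4k_3))^x$. The claim is that $\cro(G)\ge\alpha nd^{x+2}$. If $r<\max\{1,8000k_2^2\}$, then $d$ is bounded in terms of $b,k_2,k_3$, and it suffices that $\cro(G)\ge e-k_1n>n$ by (P1). So assume $r\ge\max\{1,8000k_2^2\}$.

Split vertices as in Step 1, obtaining at most $2n$ vertices, all of degree less than $3d$. Then use (P2) to bisect parts as long as some part has more than $r$ vertices. By (P3), the final parts contain at most $k_3r^{b-1}\cdot2n=e/2$ edges in total. So at least $e/2$ edges were deleted.

For $i\ge0$, consider the bisected parts $P$ with $r(5/4)^i<n(P)\le r(5/4)^{i+1}$. None descends from another, so they are vertex-disjoint. Hence there are at most $(2n/r)(4/5)^i$ of them, and their values of $\cro(P)+\Delta(P)e(P)+n(P)$ sum to at most $W=\cro(G)+5nd^2$. By (P2) and the Cauchy--Schwarz inequality,
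\[
\frac e2\ \le\ \sum_{i\ge0}k_2\sqrt{\frac{2n}{r}\Bigl(\frac45\Bigr)^iW}\ \le\ 10k_2\sqrt{\frac{2nW}{r}} .
\]
Thus $W\ge nd^2r/(800k_2^2)$. Since $r\ge8000k_2^2$, it follows that
\[
\cro(G)\ \ge\ \frac{nd^2r}{1600k_2^2}\ =\ \frac{nd^{x+2}}{1600k_2^2(4k_3)^x}.\qedhere
\]
\end{proof}

\end{document}
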